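\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Moving thin shells as limits of smooth solutions of the
spherically symmetric Einstein-Vlasov system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Israel's junction conditions as the zero-thickness limit of smooth,
time dependent solutions of the spherically symmetric Einstein-Vlasov system.
A spacetime with finitely many timelike shells of dust or of counter-rotating
particles is followed by every smooth solution which starts close to it,
provided an explicit binding inequality holds. The shells may cross, split, and
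enter the trapped region, and the fields need not be weak. The non-strict form
of the inequality is necessary. Hence the unstable shells of Gleiser and Ramirez
are not such limits. When a shell with two components loses its
binding, the smooth solutions select the continuation in which it splits.
\end{abstract}

\section{Introduction}
For a spherically symmetric metric
\begin{equation}\label{metric}
\mathbf g=-A(t,x)\,dt^2+2\,dt\,dx+r(t,x)^2\,d\Omega^2
\end{equation}
the Einstein-Vlasov system takes the form
\begin{equation}\label{vlasov}
\partial_t f+\frac12\Big(A-\frac{\mu^2}{q^2}\Big)\partial_x f
+\Big(\frac{L\,b}{r^3q}-\kappa q\Big)\partial_q f=0,
\end{equation}
\begin{equation}\label{field1}
\partial_x r=b,\qquad \partial_x A=2\kappa,
\end{equation}
\begin{equation}\label{field2}
\partial_x b=-\frac Jr,\qquad \partial_x\theta=1-S,\qquad
\partial_x\kappa=\frac{S+P}{r^2}-\frac{r-b\theta}{r^3},
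\end{equation}
\begin{equation}\label{sources}
(J,S,P)=\int_0^\infty\!\!\int_0^\infty
\Big(q,\frac{\mu^2}{q},\frac{L}{r^2q}\Big)f\,dq\,dL,\qquad
\mu=\sqrt{1+L/r^2}.
\end{equation}
It governs a collisionless gas of particles of unit rest mass in general
relativity, cf.\ \cite{A11}. The surfaces $t=\mathrm{const}$ are ingoing light
cones, and $x\geq0$ is an affine parameter along their generators. The variable
$q>0$ is the momentum conjugate to $x$, $L\geq0$ is the squared angular
momentum, and $f=f(t,x,q,L)\geq0$ is the number density with respect to
$dx\,dq\,dL$. The Hawking mass is $m:=(r-b\theta)/2$. We consider matter which
stays away from the center, and for small $x$ we impose the Minkowski values
\begin{equation}\label{center}
r=\theta=x,\qquad A=b=1,\qquad \kappa=0 .
\end{equation}
Lemma~\ref{einstein} below shows that these equations imply all the Einstein
equations.

Many explicit models of gravitational collapse replace the matter by a thin
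shell. This is a timelike hypersurface along which two vacuum spacetimes are
glued according to Israel's junction conditions \cite{Is}. Spherical shells of
collisionless, counter-rotating particles were studied by Evans \cite{Ev}
for a single value of $L$, and by Gleiser and Ramirez \cite{GR1} for a general
distribution of $L$. The case $L=0$ is Israel's dust shell. The curvature of
such a spacetime is a well defined distribution \cite{GT}. But mollifying the
metric does not produce a solution of any given matter model, and the shell
equations assume that the particles stay on the shell.

This assumption can be wrong. Gleiser and Ramirez found shells whose
constituents would move apart after an infinitesimal separation. The junction
conditions then allow both a splitting and a non-splitting evolution of the
same data. Ramirez \cite[Sect.~I]{Ra} asked whether there are smooth
solutions which stay close to a given shell, and whether closeness at the
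initial time persists. He also suggested that the unstable shells are not
limits of smooth solutions.

We answer these questions for the system \eqref{vlasov}--\eqref{center}. With
each shell we associate a number $\beta$ which compares the spread of the
centrifugal forces with the self-attraction of the shell. If $\beta<1$, then
every smooth solution which starts close to the shell stays close to it on any
prescribed finite time interval. No bound on the density or its derivatives is
needed. Conversely, every family of smooth solutions which concentrates on a
moving sphere converges, along a subsequence and under natural bounds, to a
shell which satisfies the junction conditions and $\beta\leq1$.

The condition $\beta<1$ is the formal separation criterion of \cite{GR1} and
\cite[Eq.~(24)]{Ra}, imposed uniformly on all divisions of the particles into
two groups. What is new here is its relation to the smooth dynamics. Thin shell
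limits of {\em static} solutions were studied by Andr\'easson \cite{A07} and by
Gleiser and Ramirez \cite{GR2}. For moving shells there are formal expansions
in the thickness, cf.\ \cite{KM}. Luk and Rodnianski \cite{LR} obtain {\em null}
dust shells as high-frequency limits of vacuum solutions, and Smith \cite{Sm}
studies the formation of timelike shells in weak solutions of the Einstein-dust
system. We know of no earlier convergence proof for moving timelike shells of
collisionless matter.

The difficulty is that the force jumps by an amount of order one across the
shell, so that no Lipschitz estimate survives the limit. We use the affine-null
gauge \eqref{metric}, cf.\ Winicour \cite{Wi}, in which the singular part of
the force on a particle is an integral over the particles which it encloses.
Within one shell the kernel of this integral turns out to be symmetric and
positive. The singular force therefore has a potential, a relativistic version
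of the wedge-shaped well described in \cite{GR1}, and this potential controls
the thickness if $\beta<1$. We use it in a modulated energy estimate, a method
for which we refer to Brenier \cite{Br} and, in the context of concentration on
timelike surfaces, to Jerrard \cite{Je}.

Section~\ref{results} contains the precise statements, and
Section~\ref{proofs} their proofs.

\section{Main results}\label{results}
We write $z=(x,q,L)\in\mathcal P:=\,]0,\infty[^2\times[0,\infty[$ and
\[
\mu(r,L):=\sqrt{1+L/r^2},\qquad \chi(r,L):=\frac{L}{r^2+L}.
\]
A {\em regular solution} is a smooth solution of
\eqref{vlasov}--\eqref{center} such that $f(t)\geq 0$ is compactly supported in
$\mathcal P$, locally uniformly in $t$, and $b>0$. The last condition excludes
antitrapped spheres, while trapped spheres are allowed. The candidates for
limits are the following objects.

\begin{definition}\label{shell}
A {\em shell spacetime} on $[0,T]$ is a metric \eqref{metric} with continuous
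coefficients $r^*,A^*$, together with a partition of $[0,T]$ into finitely many
intervals. On each interval $[t',t'']$ there are given finitely many curves
$X_1,\dots,X_n\in C^1([t',t''];]0,\infty[)$ and non-zero, finite, compactly
supported measures $\nu_1,\dots,\nu_n$ on $[0,\infty[$ with the following
properties.
\begin{itemize}
\item[(i)]
The curves are timelike, i.e., $s_k:=(A^*(t,X_k)-2\dot X_k)^{1/2}>0$. On
$]t',t''[$ they are smooth, and $X_1<\dots<X_n$.
\item[(ii)]
For $t\in\,]t',t''[$ the metric is vacuum off the curves and smooth up to them
from either side. It satisfies $r^*=x$, $A^*=1$ for $x\leq X_1$, and
$\partial_xr^*\geq b_0$ for some constant $b_0>0$.
\item[(iii)]
Israel's conditions $[K]-\mathrm{tr}[K]\,\mathbf h=-8\pi\mathcal S$ hold on the
hypersurface $x=X_k$. Here $\mathbf h$ is the induced metric, $[K]$ is the jump
of the second fundamental form in the direction of increasing $x$, and
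$\mathcal S$ is the stress tensor of a radially moving surface fluid with
energy density $\varrho$ and pressure $p$, where
\[
4\pi R_k^2\varrho=\mm_k:=\int\mu(R_k,L)\,d\nu_k,\quad
8\pi R_k^2p=\int(\mu\chi)(R_k,L)\,d\nu_k,
\]
and $R_k:=r^*(t,X_k)$.
\item[(iv)]
Let $f^*(t)$ be the sum over $k$ of the images of $\nu_k$ under the maps
$L\mapsto(X_k,\mu(R_k,L)/s_k,L)$. At the points of the partition this measure
on $\mathcal P$ is the same from both sides.
\end{itemize}
\end{definition}

The measure $\nu_k$ counts the particles on the $k$th shell according to their
angular momentum, and (iii) is the matter model of \cite{Ev,GR1}. Condition (iv)
says that positions and momenta do not jump when shells cross or split. For a
crossing this is the rule for transparent shells, cf.\ \cite{IN}. Shell
spacetimes are obtained by solving an ordinary differential equation, see
Lemma~\ref{ode}.

By Birkhoff's theorem the vacuum regions have constant masses
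$0=M_0,M_1,\dots,M_n$. For a non-zero measure $\nu'\leq\nu_k$ let
$\chi[\nu']:=\int\mu\chi\,d\nu'/\int\mu\,d\nu'$, evaluated at $r=R_k(t)$. We
define
\begin{equation}\label{beta}
\beta_k(t):=\frac{2R_k\,|M_k-M_{k-1}|}{\mm_k^2}\;
\sup\frac{|\chi[\nu']-\chi[\nu'']|}{1+\chi[\nu']+\chi[\nu'']},
\end{equation}
where the supremum is over all decompositions $\nu_k=\nu'+\nu''$ into non-zero
positive measures. The quotients in the supremum are Lipschitz in $R_k$,
uniformly in the decomposition, so $\beta_k$ is continuous. A shell spacetime is
{\em bound} if $\beta_k<1$ on $[t',t''[$ for every interval of the partition and
every $k$. If $\nu_k$ is concentrated at one point, then $\beta_k=0$. Thus the
shells of Israel and Evans are always bound.

We identify $f(t)$ with the measure $f(t)\,dz$. For two measures on $\mathcal P$
with the same total mass, $d_\infty$ denotes their $\infty$-Wasserstein
distance, i.e., the minimum of $\operatorname{ess\,sup}|z-\tilde z|$ over all
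couplings.

\begin{theorem}\label{main}
Consider a bound shell spacetime on $[0,T]$. For every $\eta>0$ there exists
$\epsilon>0$ such that every non-negative $\mathring f\in C_c^\infty(\mathcal P)$
with $d_\infty(\mathring f,f^*(0))\leq\epsilon$ launches a regular solution on
$[0,T]$, and
\[
d_\infty(f(t),f^*(t))+|r-r^*|(t,x)+|A-A^*|(t,x)\leq\eta
\]
for $0\leq t\leq T$ and $0\leq x\leq1/\eta$.

Assume in addition that the partition consists of one interval, and that the
shells are distinct and satisfy $\beta_k<1$ also at $t=T$. Then for small
$\epsilon$, $d_\infty(f(t),f^*(t))\leq C\epsilon^{1/4}$, every particle stays
within the distance $C\epsilon^{1/2}$ of its shell, and
$|r-r^*|+|A-A^*|\leq C\epsilon^{1/2}$ on bounded $x$-intervals.
\end{theorem}

Such data exist for every $\epsilon$, since one can mollify $f^*(0)$. The next
theorem shows that the binding condition is sharp, and that no other shell
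dynamics can arise.

\begin{theorem}\label{converse}
Let $f_1,f_2,\dots$ be regular solutions on $[0,T]$.
\begin{itemize}
\item[(a)]
If they converge with respect to $d_\infty$, uniformly in $t$, to the measures
$f^*(t)$ of a shell spacetime, then $\beta_k\leq1$ for all its shells and all
times.
\item[(b)]
Assume that their supports lie in a fixed compact subset of $\mathcal P$, that
their particle numbers lie between two positive constants, and that
$b\geq b_0>0$. If the diameter of the $x$-support tends to zero, uniformly in
$t$, then a subsequence converges to a shell spacetime with one shell, for which
$\beta_1\leq1$. The measures converge weakly for every $t$, and the metrics
converge locally uniformly.
\end{itemize}
\end{theorem}

For two components this removes the ambiguity found in \cite{GR1}.

\begin{corollary}\label{split}
Consider a shell spacetime on $[0,T]$ with one shell whose measure consists of
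two atoms, at $L_1<L_2$. Assume that $\beta_1<1$ on $[0,t_*[$, $\beta_1(t_*)=1$,
and $\dot\beta_1(t_*)>0$, where $0<t_*<T$. Then for some $T'>t_*$ there is a
bound shell spacetime on $[0,T']$ which agrees with the given one up to $t_*$,
and which afterwards has an inner shell with $L=L_1$ and an outer one with
$L=L_2$. Regular solutions whose data tend to $f^*(0)$ with respect to
$d_\infty$ converge on $[0,T']$ to this splitting spacetime.
\end{corollary}

\section{Proofs}\label{proofs}
\subsection{The fields generated by a measure}
For small $a>0$ let $Q_a:=[a,1/a]^2\times[0,1/a]$, and let $f$ be a measure on
$Q_a$ with total mass at most $1/a$. We put $Y:=(b,\theta,\kappa)$ and
\[
\sigma=(\sigma^1,\sigma^2,\sigma^3)(r,q,L):=
\Big(-\frac qr,\,-\frac{\mu^2}{q},\,\frac{\mu^2(1+\chi)}{r^2q}\Big).
\]
The integrated form of \eqref{field1}--\eqref{center} is
\begin{equation}\label{req}
r(x)=x+\int(x-x')_+\,\sigma^1\,df(z'),\qquad A(x)=1+2\int_0^x\kappa\,dy,
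\end{equation}
\begin{equation}\label{Yeq}
Y(x)=\Xi(x)+\int_{\{x'<x\}}\sigma\,df(z'),\quad
\Xi(x):=\Big(1,\,x,\,-\int_0^x\frac{r-b\theta}{r^3}\,dy\Big),
\end{equation}
where $\sigma$ is evaluated at $(r(x'),q',L')$. For the moment we replace $r$ by
$\max(r,a)$ in $\sigma$ and in the denominator in $\Xi$. The equation for $r$ is
then a Volterra equation with a bounded Lipschitz nonlinearity and has a unique
solution. This solution determines $b$ and $\theta$, then $\kappa$, and then $A$.

We call $f$ {\em admissible} if $b_\infty:=1+\int\sigma^1df>0$. In that case
$b_\infty\leq b\leq1$ and $r\geq a$ for $x\geq a$, so the truncation has no
effect. For admissible measures we also use the variables
\[
s:=\frac{\mu(r(x),L)}{q},\qquad u:=-\frac{s^2}{2},
\]
in terms of which
\begin{equation}\label{sigmas}
\sigma=\mu\,\Big(-\frac1{rs},\,-s,\,\frac{s(1+\chi)}{r^2}\Big).
\end{equation}

\begin{lemma}\label{fields}
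Let $x$ range over a bounded interval which contains $[0,1/a]$. The following
holds with constants which depend only on $a$ and on this interval.
\begin{itemize}
\item[(a)]
$Y$ is bounded, and $r,A,\Xi$ are bounded and Lipschitz continuous.
\item[(b)]
Let $f,\tilde f$ be the images of a measure $di$ on a set $I$ under maps
$i\mapsto z_i$ and $i\mapsto\tilde z_i$, and let
$\bar\delta:=\int|z_i-\tilde z_i|\,di$. With $\sigma_i:=\sigma(r(x_i),q_i,L_i)$
and the analogous notation for $\tilde f$,
\[
|r-\tilde r|+|A-\tilde A|+|\Xi-\tilde\Xi|+|b_\infty-\tilde b_\infty|
+\int|\sigma_i-\tilde\sigma_i|\,di\leq C\bar\delta .
\]
\item[(c)]
If both measures are admissible, then (b) remains true when $\bar\delta$ is
computed from the variables $(x,u,L)$ instead of $(x,q,L)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds because $\sigma$ is bounded. Let
$D(x):=\sup_{y\leq x}|r-\tilde r|(y)$. Since $\tilde r$ is Lipschitz,
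\begin{equation}\label{dsigma}
|\sigma_i-\tilde\sigma_i|\leq C\big(|z_i-\tilde z_i|+D(x_i)\big).
\end{equation}
By \eqref{req} and the monotonicity of $D$,
\[
D(x)\leq C\bar\delta+C\int(x-x_i)_+D(x_i)\,di\leq C\bar\delta+C\int_0^xD\,dy.
\]
Gronwall's lemma yields the estimates for $r$, $\sigma$, and $b_\infty$. The
indicator functions of $\{x>x_i\}$ and $\{x>\tilde x_i\}$ differ by
$|x_i-\tilde x_i|$ in $L^1(dx)$. Hence $b-\tilde b$ and $\theta-\tilde\theta$
are $O(\bar\delta)$ in $L^1$, which gives the estimate for $\Xi$. It follows
that $\kappa-\tilde\kappa$ is $O(\bar\delta)$ in $L^1$, and this gives the one
for $A$. By \eqref{sigmas}, $\sigma$ is also a smooth function of $(r,u,L)$. Thus
\eqref{dsigma} holds in the variables of part (c), and the same argument
applies.
\end{proof}

\subsection{Regular solutions}
Local existence with data on an ingoing light cone was proved in
Eddington-Finkelstein coordinates in \cite{AR}. In the present gauge there is a
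short proof. It uses the estimate by which K\"orner and Rein \cite{KR} compare
the masses enclosed by a sphere under two measure preserving flows.

\begin{lemma}\label{local}
Every admissible, non-negative $\mathring f\in C_c^\infty(\mathcal P)$ launches
a unique regular solution. It can be continued as long as its support stays in
a compact subset of $\mathcal P$ and $b_\infty$ stays away from zero.
\end{lemma}
\begin{proof}
Choose $a$ such that $\supp\mathring f\subset Q_{2a}$ and
$\int\mathring f\leq1/a$. Let $f_0(t):=\mathring f$, and let $f_{n+1}$ be
obtained by transporting $\mathring f$ with the characteristic flow $Z_{n+1}$
which belongs to the fields of $f_n$. By Lemma~\ref{fields} the characteristic
vector fields are bounded on $Q_a$ in terms of $a$. Hence all iterates are
supported in $Q_a$ and admissible on a time interval which depends only on $a$
and on a lower bound for $b_\infty(0)$.

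The flows are Hamiltonian with $H=\frac12(Aq+\mu^2/q)$ and preserve Lebesgue
measure. In particular $f_n\leq\|\mathring f\|_\infty$, so that by
\eqref{field2} the vector fields are Lipschitz on $Q_a$, uniformly in $n$. Let
$D_n(t):=\sup_{\supp\mathring f}|Z_n(t)-Z_{n-1}(t)|$. If a particle lies on
different sides of $x$ under $Z_n$ and $Z_{n-1}$, then $Z_n$ maps it into the
slab $\{|x'-x|\leq D_n\}\cap Q_a$. The number of such particles is therefore at
most $CD_n$. By \eqref{Yeq} and Lemma~\ref{fields}~(b) the fields of $f_n$ and
$f_{n-1}$ differ by at most $CD_n$, and $D_{n+1}(t)\leq C\int_0^tD_n$. Thus the
iteration converges. The same estimate gives uniqueness, and the lower bound on
the existence time gives the continuation criterion.

The limit $f(t)$ is Lipschitz in $z$. If it is of class $C^{k,1}$, then the
fields, the flow, and hence $f(t)$ are of class $C^{k+1,1}$, uniformly in $t$.
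Time derivatives are obtained inductively from
\eqref{vlasov}--\eqref{sources}.
\end{proof}

\begin{lemma}\label{einstein}
A regular solution satisfies
\begin{equation}\label{psi}
\partial_tr=\psi:=\tfrac12(\theta/r-Ab),
\end{equation}
and the metric \eqref{metric} together with the distribution function
$f/(4\pi^2)$ solves the full Einstein-Vlasov system. Along characteristics,
\begin{equation}\label{char}
\dot x=\tfrac12A+u,\qquad
\dot u=\ell\cdot Y=-s^2\kappa+\frac{s^3\chi}{r}\,N,
\end{equation}
where
\[
\ell(r,u,L):=\Big(\frac{s^4\chi}{2r},\,\frac{s^2\chi}{2r^2},\,-s^2\Big),\qquad
N:=\frac{\theta/r+s^2b}{2s}.
\]
\end{lemma}
\begin{proof}
Equations \eqref{field1}, \eqref{field2} give $2\partial_xm=J\theta/r+bS$ and
\begin{equation}\label{psix}
\begin{split}
\partial_x\psi&=\frac m{r^2}-\kappa b+\frac{AJ-S}{2r},\\
\partial_x^2\psi&=\frac{J}{r^2}\psi
+\frac1r\Big(\kappa J+\frac12\partial_x(AJ-S)-\frac{bP}{r}\Big).
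\end{split}
\end{equation}
Multiplying \eqref{vlasov} by $q$ and integrating, we see that the last
parenthesis equals $-\partial_tJ$. Since $\partial_x^2r=-J/r$, the functions
$\psi$ and $\partial_tr$ solve the same linear equation in $x$. Both vanish for
small $x$, and \eqref{psi} follows.

For any metric \eqref{metric}, with $b,\kappa,\theta$ defined by \eqref{field1}
and \eqref{psi}, the Einstein tensor satisfies
\begin{equation}\label{G}
\begin{gathered}
G_{xx}=-\frac{2\partial_xb}{r},\qquad
2G_{tx}+AG_{xx}=\frac{2(\partial_x\theta-1)}{r^2},\\
G^\vartheta_\vartheta=G^\varphi_\varphi
=\partial_x\kappa+\frac{\partial_x\theta-b\theta/r}{r^2},
\end{gathered}
\end{equation}
where $\vartheta,\varphi$ are the angles. On the mass shell $p_x=p^t=q$ and
$p_t=-H$. Hence \eqref{vlasov} is the Vlasov equation, and the corresponding
components of $8\pi T$ are $2J/r^2$, $-2S/r^2$, and $P/r^2$. Thus \eqref{field2}
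says that $G-8\pi T=\zeta\,dt^2$ for some function $\zeta$. As in \cite{AR} we
use that both tensors are divergence free. This means that
$\partial_x(r^2\zeta)=0$, and $\zeta=0$ by \eqref{center}.

The first equation in \eqref{char} is read off from \eqref{vlasov}. Along a
characteristic, \eqref{psi} gives $\dot r=sN-s^2b$. Since
$\dot\mu/\mu=-\chi\dot r/r$ and $\dot q/q=s^2\chi b/r-\kappa$, we find that
$\dot s/s=\kappa-s\chi N/r$, which is the second equation.
\end{proof}

\subsection{The equations of motion of the shells}
Let measures $\nu_k$ and numbers $0<X_1\leq\dots\leq X_n$ and
$U_k=-s_k^2/2<0$ be given. We construct fields as follows. Up to $X_1$ they take
the values \eqref{center}. At $X_k$, where $r$ has some value $R_k$, we add to
$Y$ the jump
\begin{equation}\label{jump}
[Y]_k=\int\sigma\,d\nu_k=\mm_k\Big(-\frac1{R_ks_k},\,-s_k,\,
\frac{s_k(1+\bar\chi_k)}{R_k^2}\Big),\quad\bar\chi_k:=\chi[\nu_k].
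\end{equation}
Then we continue by \eqref{field1}, \eqref{field2} with $J=S=P=0$. If $b$ stays
positive, the result is the field of the admissible measure in
Definition~\ref{shell}~(iv). We denote by $\{\cdot\}_k$ the mean of the values
before and after the $k$th jump and consider the system
\begin{equation}\label{shellode}
\dot X_k=\tfrac12A(X_k)+U_k,\qquad
\dot U_k=-s_k^2\{\kappa\}_k+\frac{s_k^3\bar\chi_k}{R_k}\{N\}_k .
\end{equation}
The second equation can be written as
$\mm_k\dot U_k=\int\mu\ell\,d\nu_k\cdot\{Y\}_k$. The right hand side of
\eqref{shellode} is real analytic in $(X,U)$. It extends analytically to
slightly negative values of $X_{k+1}-X_k$, because the vacuum equations can be
solved backwards. From $2m=r-b\theta$ and \eqref{jump},
\begin{equation}\label{massjump}
[m]_k=\mm_k\{N\}_k .
\end{equation}

\begin{lemma}\label{ode}
For a shell spacetime, $r^*,A^*$ are the fields of $f^*(t)$, and
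\eqref{shellode} holds on each interval of the partition. Conversely, let a
solution of \eqref{shellode} on $[t',t'']$ satisfy $X_1>0$, $U_k<0$,
$b_\infty>0$, and $X_1<\dots<X_n$ on $]t',t''[$. Then its fields have the
properties (i)--(iii) of Definition~\ref{shell}.
\end{lemma}
\begin{proof}
We omit the star and the index $k$. For a shell spacetime we define
$b,\kappa,\theta$ by \eqref{field1} and \eqref{psi}. By \eqref{G} the vacuum
form of \eqref{field2} holds off the curves. The unit tangent and the outer unit
normal of a shell are
\[
\mathbf u=s^{-1}(\partial_t+\dot X\partial_x),\qquad
\mathbf n=\mathbf u+s\,\partial_x .
\]
On either side $\theta=R(2\dot R+s^2b)$, and hence $\mathbf n(r)=N$. The second
fundamental form has the double eigenvalue $N/R$ and the eigenvalue $\alpha$,
where $\nabla_{\mathbf u}\mathbf u=\alpha\mathbf n$. Since
$\Gamma^t_{tt}=\kappa$ and $\Gamma^t_{tx}=\Gamma^t_{xx}=0$, the $t$-component of
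this relation gives $\alpha=(\kappa-\dot s/s)/s$. Israel's conditions read
\[
\frac{[N]}R=-4\pi\varrho=-\frac{\mm}{R^2},\qquad
[\alpha]=4\pi(\varrho+2p)=\frac{\mm(1+\bar\chi)}{R^2}.
\]
As $[N]=s[b]$ and $[\theta]=Rs^2[b]$, they are equivalent to \eqref{jump}.
Subtracting the Gauss equations on the two vacuum sides shows that the full
contraction of $\mathcal S$ with $\{K\}$ vanishes, cf.\ \cite{Is}. This means
that $\varrho\{\alpha\}=2p\{N\}/R$, which is the second equation in
\eqref{shellode}. The first one is the definition of $s$. The assertions extend
to $t'$ and $t''$ by continuity and Lemma~\ref{fields}~(b).

For the converse we proceed outwards. Assume that the region just inside a shell
is vacuum and that \eqref{psi} holds there. Then $\dot R=sN-s^2b$ on the inner
side. By \eqref{jump} the right hand side has no jump, so
$\partial_tr=\dot R-b\dot X$ equals $\psi$ on the outer side of the curve as
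well. Using $\dot\mm=-\mm\bar\chi\dot R/R$, \eqref{shellode}, and
\eqref{massjump},
\begin{align*}
\frac{d}{dt}[b]
&=\frac{\mm}{R^2s}\big((1+\bar\chi)\dot R-s\bar\chi\{N\}\big)-\{\kappa\}[b]\\
&=\frac{[m]}{R^2}-[\kappa]\{b\}-\{\kappa\}[b]=[\partial_x\psi].
\end{align*}
Thus $\partial_tr$ and $\psi$ also have the same $x$-derivative on the outer
side. In the next region both are affine in $x$, cf.\ \eqref{psix}, and so
\eqref{psi} holds there. Israel's conditions now follow from \eqref{jump}, and
by \eqref{G}, $G=\zeta\,dt^2$ in that region with $\partial_x(r^2\zeta)=0$. The
identity $d\mm/dR=-8\pi Rp$ says that $\mathcal S$ is divergence free. By the
Codazzi equation $G(\mathbf n,\mathbf u)$ has no jump, and $\zeta=0$.
\end{proof}

Next we rewrite the binding condition. Fix a shell, and evaluate
$\mu,\chi,\ell,\sigma$ at $(R_k,U_k)$. A prime indicates the argument $L'$
instead of $L$. By \eqref{sigmas},
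\begin{equation}\label{cdef}
c(L,L'):=-\mu\,\ell\cdot\sigma'=\frac{s_k^3}{R_k^2}\,\mu\mu'\,(1+\chi+\chi').
\end{equation}
This is the symmetric, positive kernel mentioned in the introduction. By
\eqref{shellode} and \eqref{massjump},
\begin{equation}\label{gdef}
g(L):=\mu\,\big(\ell\cdot\{Y\}_k-\dot U_k\big)
=\frac{s_k^3\,[m]_k}{R_k\mm_k}\,\mu\,(\chi-\bar\chi_k),\qquad\int g\,d\nu_k=0.
\end{equation}
Let $0\leq\phi\leq1$, and assume that $\nu':=\phi\,\nu_k$ and
$\nu'':=(1-\phi)\nu_k$ are non-zero. With $\mm':=\int\mu\,d\nu'$ and
$\mm'':=\int\mu\,d\nu''$,
\begin{equation}\label{cuts}
\begin{split}
\int g\,d\nu'&=\frac{s_k^3\,[m]_k\,\mm'\mm''}{R_k\mm_k^2}
\big(\chi[\nu']-\chi[\nu'']\big),\\
\frac12\iint c\,d\nu'd\nu''&=\frac{s_k^3\,\mm'\mm''}{2R_k^2}
\big(1+\chi[\nu']+\chi[\nu'']\big).
\end{split}
\end{equation}
Hence $\beta_k$ is the smallest constant such that
\begin{equation}\label{cut}
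\Big|\int\phi\,g\,d\nu_k\Big|\leq\frac{\beta_k}2
\iint\phi(L)\,(1-\phi(L'))\,c(L,L')\,d\nu_k\,d\nu_k
\end{equation}
for all measurable $0\leq\phi\leq1$. We replace $\phi$ by $\lambda\phi$, divide
by $\lambda$, and let $\lambda\to0$. Since $g$ and $c$ are continuous, this gives
\begin{equation}\label{single}
|g(L)|\leq\frac{\beta_k}2\int c(L,L')\,d\nu_k(L'),\qquad L\in\supp\nu_k .
\end{equation}

\subsection{Stability of bound shells}\label{stability}
We prove Theorem~\ref{main}. Let $[t',t'']$ be an interval of the partition and
$t'<\tau<t''$. Under the additional assumption of the theorem we may take
$\tau=t''$. In Steps 1--4 we consider smooth data at $t'$ with
$d_\infty(f(t'),f^*(t'))\leq\epsilon$ and prove the quantitative estimates on
$[t',\tau]$. Constants depend only on the shell spacetime and on $\tau$.

We label the particles by means of an optimal coupling. This gives a finite
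measure space $(I,di)$, a partition $I=I_1\cup\dots\cup I_n$, and maps
$i\mapsto z_i(t')$ and $i\mapsto L_i^*$ which send $di$ to $f(t')$ and
$di|_{I_k}$ to $\nu_k$, respectively. For $i\in I_k$ we write $X_i,U_i,R_i,s_i$
for $X_k,U_k,R_k,s_k$, and
\[
z_i^*(t):=(X_i,\mu(R_i,L_i^*)/s_i,L_i^*).
\]
After removing a null set, $L_i^*\in\supp\nu_k$ and
$|z_i-z_i^*|(t')\leq\epsilon$ for all $i$. For $i\in I_k$ and $j\in I_l$ we
write $i\sim j$ if $k=l$, and $i\prec j$ if $k<l$.

Choose $a$ such that all $f^*(t)$ are supported in $Q_{2a}$ and have mass at
most $1/a$. For small $\epsilon$ the data are admissible by
Lemma~\ref{fields}~(b). Let $z_i(t)$ denote the characteristics of the solution.
We work on the maximal subinterval of $[t',\tau]$ starting at $t'$ on which the
solution exists and
\begin{equation}\label{boot}
\sup_i|z_i-z_i^*|\leq\delta_0 .
\end{equation}
The constant $\delta_0$ is independent of $\epsilon$ and will be reduced in
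Steps 2 and 3. We first take it so small that \eqref{boot} implies
$\supp f(t)\subset Q_a$ and $b_\infty\geq b_0/2$. Let
\[
y_i:=x_i-X_i,\quad w_i:=u_i-U_i,\quad\delta_i:=|y_i|+|w_i|+\epsilon,\quad
\bar\delta:=\int\delta_i\,di .
\]
By Lemma~\ref{fields}~(b), $\delta_i(t')\leq C\epsilon$ and
$|w_i|\leq C\delta_0$. Since $f(t)$ is a density, the set $\{j\mid x_j=x_i\}$
has measure zero for all $i$ and $t$. This justifies the differentiations under
the integral sign below.

\smallskip\noindent
{\em Step 1: The force.}
From now on $\mu_i,\ell_i,\sigma_i$ denote the values of $\mu,\ell,\sigma$ at
the reference state $(R_i,U_i,L_i^*)$, and
\[
c_{ij}:=-\mu_i\,\ell_i\cdot\sigma_j,\qquad g_i:=g(L_i^*),
\]
where $g$ belongs to the shell of $i$. These coefficients and their time
derivatives are bounded. All three terms in the scalar product have the same
sign, and the last one shows that $c_{ij}\geq1/C$. By \eqref{cdef},
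\begin{equation}\label{asym}
|c_{ij}-c_{ji}|\leq C\big(|X_i-X_j|+|U_i-U_j|\big).
\end{equation}
We insert \eqref{Yeq} into \eqref{char} and replace all coefficients by their
reference values, but we keep the domain of integration. By
Lemma~\ref{fields}~(a) and (c),
\[
\mu_i\dot u_i=\mu_i\ell_i\cdot\Xi^*(X_i)-\int_{\{x_j<x_i\}}c_{ij}\,dj
+O(\delta_i+\bar\delta).
\]
For $i\in I_k$ we have
$\{Y^*\}_k=\Xi^*(X_i)+\int_{j\prec i}\sigma_j\,dj
+\frac12\int_{j\sim i}\sigma_j\,dj$. Together with \eqref{gdef} this yields
\begin{equation}\label{force}
\begin{split}
\mu_i\dot w_i={}&g_i-\frac12\int_{j\sim i}c_{ij}\sgn(x_i-x_j)\,dj\\
&+\int_{j\prec i,\;x_j>x_i}c_{ij}\,dj-\int_{i\prec j,\;x_i>x_j}c_{ij}\,dj
+O(\delta_i+\bar\delta).
\end{split}
\end{equation}
The first equation in \eqref{char} gives
\begin{equation}\label{kin}
\begin{gathered}
\dot y_i=w_i+O(|y_i|+\bar\delta),\\
\dot x_i-\dot x_j=w_i-w_j+U_i-U_j+O(|x_i-x_j|).
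\end{gathered}
\end{equation}

\smallskip\noindent
{\em Step 2: Pairs in the wrong order.}
Different shells may coincide at $t'$, and then their particles are mixed. We
claim that for small $\delta_0$,
\begin{equation}\label{order}
i\prec j\ \mbox{and}\ x_i>x_j\quad\Longrightarrow\quad
U_j-U_i\geq X_j-X_i\geq0 .
\end{equation}
Let $k<l$ and $\xi:=X_l-X_k$. By Lemma~\ref{ode}, $\xi$ extends analytically to
a neighborhood of $t'$, and it is positive on $]t',\tau]$. If $\xi(t')=0$, then
$\dot\xi/\xi\to\infty$ as $t\downarrow t'$. Hence
$U_l-U_k\geq\dot\xi-C\xi\geq\xi$ near $t'$. On the rest of $[t',\tau]$, or on
all of it if $\xi(t')>0$, the function $\xi$ has a positive lower bound. If
$2\delta_0$ is less than this bound, \eqref{boot} excludes pairs in the wrong
order there.

\smallskip\noindent
{\em Step 3: The modulated energy.}
Let $\Theta:=\iint_{i\sim j}|x_i-x_j|\,di\,dj$ and
\begin{align*}
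V_1&:=\frac14\iint_{i\sim j}c_{ij}|x_i-x_j|\,di\,dj-\int g_ix_i\,di,\\
V_2&:=\iint_{i\prec j}c_{ij}(x_i-x_j)_+\,di\,dj,\\
\mathcal E&:=\epsilon^2+\frac12\int(\mu_iw_i^2+y_i^2)\,di+V_1+V_2 .
\end{align*}
With $B_{k,x}:=\{i\in I_k\mid x_i>x\}$, Fubini's theorem gives
\[
V_1=\sum_k\int_0^\infty\Big(\frac12\int_{B_{k,x}}\int_{I_k\setminus B_{k,x}}
c_{ij}\,dj\,di-\int_{B_{k,x}}g_i\,di\Big)dx .
\]
The image of $di|_{B_{k,x}}$ under $i\mapsto L_i^*$ has the form $\phi\,\nu_k$
with $0\leq\phi\leq1$. Since $\beta:=\max_k\max_{[t',\tau]}\beta_k<1$,
\eqref{cut} implies that
\begin{equation}\label{coercive}
V_1\geq\frac{1-\beta}4\iint_{i\sim j}c_{ij}|x_i-x_j|\,di\,dj\geq\frac\Theta C .
\end{equation}
In particular $\int\delta_i^2\,di+\bar\delta^2\leq C\mathcal E$.

Both $g_i$ and $\dot g_i$ have integral zero over each $I_k$, and $A$ is
Lipschitz. Hence the integrals of $g_ix_i$, $\dot g_ix_i$, and $g_iA(x_i)$ are
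$O(\Theta)$. Using \eqref{kin} and the symmetry of $c_{ij}$ for $i\sim j$,
\begin{align*}
\dot V_1&=\frac12\iint_{i\sim j}c_{ij}\sgn(x_i-x_j)\,w_i\,di\,dj
-\int g_iw_i\,di+O(\Theta),\\
\dot V_2&=\iint_{i\prec j,\;x_i>x_j}c_{ij}\,(w_i-w_j+U_i-U_j)\,di\,dj+O(V_2).
\end{align*}
We multiply \eqref{force} by $w_i$ and integrate. The terms from its first line
cancel the explicit terms in $\dot V_1$. Those from its second line combine with
$\dot V_2$, and
\[
\dot{\mathcal E}\leq C\mathcal E+\iint_{i\prec j,\;x_i>x_j}
\Big((c_{ji}-c_{ij})\,w_j-c_{ij}(U_j-U_i)\Big)di\,dj .
\]
By \eqref{asym} and \eqref{order} the integrand is at most
$(C\delta_0-1/C)(U_j-U_i)$. We now fix $\delta_0$ so small that this is
non-positive. Initially $\Theta$, $V_1$, and $V_2$ are $O(\epsilon)$, and
Gronwall's lemma gives
\begin{equation}\label{mean}
\mathcal E+\Theta\leq C\epsilon,\qquad\bar\delta\leq C\epsilon^{1/2}.
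\end{equation}

\smallskip\noindent
{\em Step 4: Individual particles.}
The estimate \eqref{mean} would still allow a few particles to leave. Let
\[
\gamma_{ij}:=1\ \mbox{for}\ j\prec i,\quad
\gamma_{ij}:=-1\ \mbox{for}\ i\prec j,\quad
\gamma_{ij}:=\frac{2g_i}{\int_{j'\sim i}c_{ij'}\,dj'}\ \mbox{for}\ j\sim i .
\]
In the last case $|\gamma_{ij}|\leq\beta<1$ by \eqref{single}, and
$\dot\gamma_{ij}$ is bounded. Equation \eqref{force} becomes
\[
\mu_i\dot w_i=-\frac12\int c_{ij}\big(\sgn(x_i-x_j)-\gamma_{ij}\big)\,dj
+O(\delta_i+\bar\delta).
\]
We define
\[
e_i:=\frac12(\mu_iw_i^2+y_i^2)
+\frac12\int c_{ij}\big(|x_i-x_j|-\gamma_{ij}(x_i-x_j)\big)\,dj .
\]
If $j\sim i$ or if the pair is in the wrong order, the integrand is comparable
to $|x_i-x_j|$. For almost all other $j$ it vanishes, and so does
$\sgn(x_i-x_j)-\gamma_{ij}$. The terms produced by $\dot c_{ij}$, by
$\dot\gamma_{ij}$, and by the last remainder in \eqref{kin} are therefore
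$O(e_i)$. Since $\epsilon\leq C\bar\delta$,
\[
\dot e_i\leq C(e_i+\bar\delta)+\frac12\int c_{ij}
\big(\sgn(x_i-x_j)-\gamma_{ij}\big)(U_i-U_j-w_j)\,dj .
\]
The contribution of $w_j$ is $O(\bar\delta)$. That of $U_i-U_j$ vanishes for
$j\sim i$ and is non-positive otherwise, by \eqref{order}. As
$e_i(t')\leq C\epsilon$, we conclude from \eqref{mean} that
$e_i\leq C\epsilon^{1/2}$, uniformly in $i$. It follows that
\[
|w_i|\leq C\epsilon^{1/4},\qquad
|y_i|\leq C\int_{j\sim i}\big(|x_i-x_j|+|y_j|\big)\,dj\leq C\epsilon^{1/2}.
\]
By Lemma~\ref{fields}~(c), $|r-r^*|+|A-A^*|\leq C\epsilon^{1/2}$ on bounded
intervals. Since $q=\mu/s$, we obtain $|z_i-z_i^*|\leq C\epsilon^{1/4}$. For
small $\epsilon$ this improves \eqref{boot}. By Lemma~\ref{local} the solution
exists on $[t',\tau]$ and satisfies these estimates there. This proves the
second part of Theorem~\ref{main}.

\smallskip\noindent
{\em Step 5: Passing a crossing or a splitting.}
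Consider a sequence of solutions for which $d_\infty(f(t'),f^*(t'))\to0$. We
have shown that the convergence holds uniformly on $[t',\tau]$ for every
$\tau<t''$. The speed of the characteristics in $Q_a$ is bounded in terms of $a$
alone, and $t\mapsto f^*(t)$ is Lipschitz with respect to $d_\infty$. As long as
the solution exists and is supported in $Q_a$, we therefore have
\[
d_\infty(f(t),f^*(t))\leq d_\infty(f(\tau),f^*(\tau))+C_0(t''-\tau),\qquad
\tau\leq t\leq t'',
\]
with $C_0$ independent of $\tau$. If the right hand side is small, the support
cannot leave $Q_a$, and $b_\infty\geq b_0/2$. By Lemma~\ref{local} all but
finitely many of the solutions exist beyond $t''$. Letting $\tau\to t''$ we see
that they converge uniformly on $[t',t'']$. By Definition~\ref{shell}~(iv) the
argument can be repeated on the next interval, and after finitely many steps we
reach $T$. The metrics converge by Lemma~\ref{fields}~(b). This completes the
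proof of Theorem~\ref{main}.

\subsection{Identification of the limits}
We prove Theorem~\ref{converse}, beginning with part (b). We drop the index of
the sequence and label the particles of each solution by their initial states.
The symbol $o(1)$ stands for terms which tend to zero along the sequence,
uniformly in $t$ and in the labels.

By Lemma~\ref{fields}~(a) and \eqref{char} the functions $x_i$ and $u_i$ are
uniformly Lipschitz in $t$. Since $x_i-x_j=o(1)$ and $A$ is Lipschitz in $x$,
the integral of $u_i-u_j$ over any time interval is $o(1)$. Hence $u_i-u_j=o(1)$.
After passing to a subsequence there are Lipschitz functions $X>0$ and $U<0$
such that $x_i=X+o(1)$ and $u_i=U+o(1)$. We may also assume that the
distributions of $L$, which are independent of $t$, converge weakly to a
non-zero measure $\nu$.

At the inner edge of the support the fields take the values \eqref{center}.
Therefore $r=X+o(1)$, $A=1+o(1)$, and $\Xi=(1,X,0)+o(1)$ on the support. In
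particular $\dot X=\frac12+U$, and $f(t)$ converges weakly to the measure
$f^*(t)$ which belongs to $(X,U,\nu)$. At the outer edge $Y$ converges to
$(1,X,0)+\int\sigma\,d\nu$, whose first component is at least $b_0$. Further out
the vacuum equations hold, so the metrics converge locally uniformly to the one
generated by $f^*$.

We evaluate $\mu,\ell,\sigma,c$ at $(X,U)$ and put
$\{Y\}:=(1,X,0)+\frac12\int\sigma\,d\nu$. By \eqref{Yeq} and \eqref{char},
\begin{equation}\label{limitforce}
\mu(L_i)\,\dot u_i=(\mu\ell)(L_i)\cdot\{Y\}
-\frac12\int c(L_i,L_j)\sgn(x_i-x_j)\,dj+o(1).
\end{equation}
Let $\phi$ be continuous with $0\leq\phi\leq1$. We multiply by
$\phi_i:=\phi(L_i)$ and integrate over $i$ and over an arbitrary time interval.
An integration by parts in $t$ shows that the left hand side converges to the
time integral of $\dot U\int\phi\mu\,d\nu$. Since $c$ is symmetric and positive,
\begin{align*}
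\iint\phi_i\,c\,\sgn(x_i-x_j)\,di\,dj
&=\iint\phi_i(1-\phi_j)\,c\,\sgn(x_i-x_j)\,di\,dj\\
&\leq\iint\phi_i(1-\phi_j)\,c\,di\,dj .
\end{align*}
For $\phi=1$ this term vanishes, and we obtain the second equation in
\eqref{shellode}. By Lemma~\ref{ode} the limit is a shell spacetime. For general
$\phi$ we obtain
\[
\int\phi\,g\,d\nu\leq\frac12\iint\phi(L)(1-\phi(L'))\,c(L,L')\,d\nu\,d\nu
\]
for all $t$. Replacing $\phi$ by $1-\phi$ changes the sign of the left hand side
and leaves the right hand side unchanged. By approximation in $L^1(\nu)$,
\eqref{cut} holds with the constant $1$ for all measurable $\phi$, i.e.,
$\beta_1\leq1$.

For part (a) we restrict $t$ to a compact subinterval of $]t',t''[$. There the
shells have a positive distance from each other, and by continuity each
characteristic stays near one of them. We choose labels as in
Section~\ref{stability} at the left end of this subinterval. The assumed
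convergence and Lemma~\ref{fields}~(b) give $y_i,w_i=o(1)$. The binding
condition was not used in Step~1, and there are no pairs in the wrong order.
Thus \eqref{force} reduces to \eqref{limitforce} for each shell, and the above
argument gives $\beta_k\leq1$. By continuity this extends to $[t',t'']$.

\subsection{Splitting}
We prove Corollary~\ref{split}. Let $(X,U)$ be the given solution of
\eqref{shellode}, let $\beta$ be its binding number, and write its measure as
$\nu_1+\nu_2$, where $\nu_k$ is concentrated at $L_k$. For $\chi_1<\chi_2$ the
quotient $(\chi_2-\chi_1)/(1+\chi_1+\chi_2)$ increases with $\chi_2$ and
decreases with $\chi_1$. The supremum in \eqref{beta} is therefore attained at
the decomposition $\nu_1+\nu_2$. Moreover, $b_\infty>0$ means that $\mm/R<s$, so
that $2[m]=\mm(s+1/s-\mm/R)>0$. With $\lambda:=t-t_*$, \eqref{cuts} gives
\begin{align*}
\Phi:=\int g\,d\nu_2-\frac12\iint c\,d\nu_1d\nu_2
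=\frac{\beta-1}{2}\iint c\,d\nu_1d\nu_2=a_1\lambda+O(\lambda^2)
\end{align*}
for some $a_1>0$.

We solve the analytic extension of \eqref{shellode} for the two measures
$\nu_1,\nu_2$ with the data $X_1=X_2=X$ and $U_1=U_2=U$ at $t_*$. By
\eqref{cdef} and \eqref{gdef}, the right hand sides for $\dot U_1$ and
$\dot U_2$ at the point $X_1=X_2=X(t)$, $U_1=U_2=U(t)$ are
\[
\dot U-\Phi/\mm_1\qquad\mbox{and}\qquad\dot U+\Phi/\mm_2 .
\]
By Gronwall's lemma $(X_k,U_k)=(X,U)+O(\lambda^2)$. Hence
$\dot U_2-\dot U_1=a_2\lambda+O(\lambda^2)$ with $a_2>0$. Since
$\dot X_2-\dot X_1=U_2-U_1+O(|X_2-X_1|)$, we find that
\[
X_2-X_1=\tfrac16a_2\lambda^3+O(\lambda^4)>0
\]
for small $\lambda>0$. By Lemma~\ref{ode} this solution continues the given
spacetime beyond $t_*$, and condition (iv) holds at $t_*$. Each of the two new
shells has binding number zero. The resulting shell spacetime is bound, and
Theorem~\ref{main} applies.

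\subsection{Consequences and remarks}
\begin{itemize}
\item[(a)]
In Theorem~\ref{main} the energy-momentum tensors converge weakly, as measures,
to the surface tensors $\mathcal S$. Indeed, their components are moments of $f$
with weights which depend continuously on $r$ and $A$.
\item[(b)]
No restriction on $2M_k/R_k$ was used. If the outermost shell reaches a radius
$R_n<2M_n$, then $\theta^*<0$ just outside of it. By \eqref{Yeq} and
Lemma~\ref{fields} the nearby smooth solutions then have a trapped sphere which
encloses all their matter. In particular, the collapse of a dust shell is
followed through the horizon and down to any prescribed positive radius.
\item[(c)]
By \eqref{mean} the mean thickness of a bound shell remains $O(\epsilon)$ as
long as no crossing or splitting occurs. We do not claim that the exponents for
individual particles are optimal.
\item[(d)]
Some cases remain open. We do not decide whether a shell with $\beta_k=1$ on a
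whole time interval is a limit. A shell with a continuous distribution of $L$
may shed particles continuously once it loses its binding.
Theorem~\ref{converse} then shows that the single shell description fails where
$\beta_k>1$, but we have not identified the limit. Finally, spherical symmetry
is essential for our argument, and non-spherical instabilities of shells are
reported in \cite{PSP}.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{A07}
H.~Andr\'easson, On static shells and the Buchdahl inequality for the
spherically symmetric Einstein-Vlasov system,
{\em Commun.\ Math.\ Phys.} {\bf 274} (2007), 409--425.
\bibitem{A11}
H.~Andr\'easson, The Einstein-Vlasov system/kinetic theory,
{\em Living Rev.\ Relativ.} {\bf 14} (2011), 4.
\bibitem{AR}
H.~Andr\'easson, G.~Rein, Formation of trapped surfaces for the spherically
symmetric Einstein-Vlasov system,
{\em J.~Hyperbolic Differ.\ Equ.} {\bf 7} (2010), 707--731.
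\bibitem{Br}
Y.~Brenier, Convergence of the Vlasov-Poisson system to the incompressible Euler
equations, {\em Comm.\ Partial Differential Equations} {\bf 25} (2000),
737--754.
\bibitem{Ev}
A.~B.~Evans, Relativistic dynamics of spherical counter-rotating dust bodies,
{\em Gen.\ Relativ.\ Gravit.} {\bf 8} (1977), 155--174.
\bibitem{GT}
R.~Geroch, J.~Traschen, Strings and other distributional sources in general
relativity, {\em Phys.\ Rev.~D} {\bf 36} (1987), 1017--1031.
\bibitem{GR1}
R.~J.~Gleiser, M.~A.~Ramirez, On the dynamics of thin shells of counter rotating
particles, {\em Class.\ Quantum Grav.} {\bf 26} (2009), 045006,
arXiv:0807.4728.
\bibitem{GR2}
R.~J.~Gleiser, M.~A.~Ramirez, Static spherically symmetric Einstein-Vlasov
shells made up of particles with a discrete set of values of their angular
momentum, {\em Class.\ Quantum Grav.} {\bf 27} (2010), 065008, arXiv:0908.2401.
\bibitem{IN}
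D.~Ida, K.~Nakao, Collision of spherical thin shells in the Einstein-Maxwell
system, {\em Prog.\ Theor.\ Phys.} {\bf 101} (1999), 989--1000.
\bibitem{Is}
W.~Israel, Singular hypersurfaces and thin shells in general relativity,
{\em Nuovo Cimento B} {\bf 44} (1966), 1--14; erratum {\bf 48} (1967), 463.
\bibitem{Je}
R.~L.~Jerrard, Defects in semilinear wave equations and timelike minimal
surfaces in Minkowski space, {\em Anal.\ PDE} {\bf 4} (2011), 285--340.
\bibitem{KM}
S.~Khakshournia, R.~Mansouri, Dynamics of general relativistic spherically
symmetric dust thick shells, {\em Gen.\ Relativ.\ Gravit.} {\bf 34} (2002),
1847--1853.
\bibitem{KR}
J.~K\"orner, G.~Rein, Strong Lagrangian solutions of the (relativistic)
Vlasov-Poisson system for non-smooth, spherically symmetric data,
{\em SIAM J.\ Math.\ Anal.} {\bf 53} (2021), 4985--4996.
\bibitem{LR}
J.~Luk, I.~Rodnianski, High-frequency limits and null dust shell solutions to
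the Einstein equations, arXiv:2009.08968.
\bibitem{PSP}
T.~Pitre, B.~Schneider, E.~Poisson, Self-gravitating thin shells are dynamically
unstable on all angular scales, arXiv:2604.05980.
\bibitem{Ra}
M.~A.~Ramirez, Self-gravitating splitting thin shells, arXiv:1207.6810.
\bibitem{Sm}
M.~Smith, Shell crossing and the dynamical formation of thin shells in the
collapse of self-gravitating relativistic dust, arXiv:2611.22970.
\bibitem{Wi}
J.~Winicour, Affine-null metric formulation of Einstein's equations,
{\em Phys.\ Rev.~D} {\bf 87} (2013), 124027.
\end{thebibliography}

\end{document}
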